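\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qp}{{\QQ_p}}
\newcommand{\Zp}{{\ZZ_p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Symmetry and the unit equation at level four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dan-Cohen and Wewers found generators for the polylogarithmic Chabauty--Kim
ideal of the thrice punctured line over $\ZZ[1/2]$ at level $4$. We give a short
proof of their theorem in which the localization map is never computed. The
image of the Selmer variety is irreducible of dimension at most three, and it is
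stable under a three-parameter family of endomorphisms of the polylogarithmic
quotient. This forces its closure to be the orbit closure of one integral point,
from which the equations can be read off.
\end{abstract}

\maketitle

\section{Introduction}

\segment{intro-kim}{}
Let $X=\PP^1\setminus\{0,1,\infty\}$, let $S=\Spec\ZZ\setminus\{2\}$, and let
$p$ be an odd prime. The points of $X(S)$ are the solutions of the unit equation
over $\ZZ[1/2]$. Kim's method \cite{Kim1,Kim2} produces Coleman functions on
$X(\Zp)$ which vanish at these points. In its motivic form \cite{Had,DCW}, it
rests on the commuting square
\[
\xymatrix{
X(S) \ar[r] \ar[d]_-{\kappa} & X(\Zp) \ar[d]^-{\alpha} \\
H^1(G,U^n) \ar[r]_-{F\phi} & U^n(\Qp).
}
\]
Here $G$ is the fundamental group of the category of mixed Tate motives over $S$,
and $U^n$ is the level $n$ polylogarithmic quotient of the unipotent fundamental
group of $X$. The maps are recalled in Section \ref{sec-review}. The polynomials
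which vanish on the image of $F\phi$ pull back along $\alpha$ to Coleman
functions. By definition, these generate the ideal defining the locus
$\alpha^{-1}(F\phi(H^1(G,U^n)))$.

\segment{main}{}
The main result of Dan-Cohen and Wewers \cite[Theorem 1.16]{DCW} determines this
ideal for $n=4$. Throughout, $\log$, $\Li_n$ and $\zeta$ denote the $p$-adic
logarithm, polylogarithms and zeta values.

\subsection*{Theorem}
\emph{Assume $\zeta(3)\neq0$, and put}
\[
C=\frac{(\log2)^3}{24\,\zeta(3)}+\frac{\Li_4(1/2)}{(\log2)\,\zeta(3)}.
\]
\emph{The ideal of Coleman functions defining
$\alpha^{-1}(F\phi(H^1(G,U^4)))\subset X(\Zp)$ is generated by}
\begin{align*}
F_2(z)&=\Li_2(z)+\frac12(\log z)\log(1-z),\\
F_4(z)&=\Li_4(z)+\frac87\,C\,(\log z)\Li_3(z)
 +\Big(\frac4{21}\,C+\frac1{24}\Big)(\log z)^3\log(1-z).
\end{align*}

\medskip\noindent
In \cite{DCW}, the coefficients $8/7$ and $4/21$ first appear as rational numbers
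known only approximately, and are identified in the appendices. We prove the
exact form.

\segment{intro-earlier}{}
The original proof constructs bases of the Hopf algebra of mixed Tate motives up
to degree $4$ by means of coproducts of motivic polylogarithms, and expresses
$F\phi$ in these bases. Brown \cite{Bro} obtains the equations satisfied by
integral points from determinants of motivic periods. Corwin and Dan-Cohen
\cite{CDC} shorten the original computation by putting coordinates on the scheme
of cocycles. Li and L\"udtke \cite{LL} carry out the computation in Lie algebras,
over any number field. Specialized to $\ZZ[1/2]$, their method is the shortest
earlier route that we know. One identifies $H^1(G,U^n)$ with a space of graded
Lie algebra homomorphisms, chooses free generators of the motivic Lie algebra,
and expands the $p$-adic period element in them. This gives a formula for
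$F\phi$, from which one eliminates the parameters. The unknown periods are then
found by substituting integral points.

\segment{intro-idea}{}
Our proof replaces these steps by one observation: since $F\phi$ is natural in
the coefficient group, \emph{its image is stable under every $G$-equivariant
endomorphism of $U^4$}. There is an evident three-parameter family of such
endomorphisms, and the orbit of $\alpha(1/2)$ under it is three-dimensional. The
usual dimension count shows that the closure of the image is irreducible of
dimension at most three. So it is the closure of that orbit.

Thus we need no motivic polylogarithms, no generators of the motivic Lie algebra,
no expansion of a period element, and no formula for $F\phi$. The arithmetic
input, as in the earlier proofs, is the dimension of the groups
$\Ext^i(\QQ(0),\QQ(n))$. The argument also determines the ideal when $\zeta(3)=0$
(Segment \ref{degenerate}). It is specific to the case at hand: at higher level,
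or with more primes removed, the Selmer variety has dimension greater than three,
and one orbit no longer suffices.

\segment{intro-credit}{}
Several ingredients are borrowed. The dimension count of Segment \ref{versal} is
Kim's d\'evissage \cite{Kim1}; see \cite{Lud2} for a sharper and more general
statement. Two of our three parameters express the familiar gradings by weight
and depth. Fixing coefficients by means of known integral points is an idea used
in \cite{Bro,Lud1,LL}. The values at $1/2$ are derived in Appendix \ref{app} from
the $p$-adic forms of classical identities, following the route which Furusho
suggested for \cite[Appendix A]{DCW}. What we have not found in the literature is
the description of the image as an orbit closure.

\section{Review of Kim's diagram}\label{sec-review}

This section fixes the definitions and lists the foundational results that we
use.

\segment{ext}{Mixed Tate motives}
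Let $G$ be the Tannakian group, at the de Rham fiber functor, of the category of
mixed Tate motives over $S$ with $\QQ$-coefficients. Then
$H^i(G,\QQ(n))=\Ext^i(\QQ(0),\QQ(n))$. By Deligne--Goncharov
\cite[\S\S1--2]{DG} and Borel \cite{Bor},
\begin{equation}\label{eq-ext}
H^2(G,\QQ(n))=0,\qquad
\dim H^1(G,\QQ(n))=1,\,0,\,1,\,0\quad\text{for } n=1,\,2,\,3,\,4.
\end{equation}

\segment{group}{The polylogarithmic quotient}
We use the tangential base point $\partial/\partial z$ at $0$. By Deligne
\cite[\S16]{Del}, $U^n=\prod_{i=1}^n\QQ(i)\rtimes\QQ(1)$. Explicitly, its points
are pairs $(x;y)$ with $y=(y_1,\dots,y_n)$, and
\[
(x;y)(x';y')=(x+x';\,y+e^{xN}y'),\qquad N(y_1,\dots,y_n)=(0,y_1,\dots,y_{n-1}).
\]
If $\chi$ is the character of $\QQ(1)$, then $G$ multiplies $x$ by $\chi$ and
$y_i$ by $\chi^i$. We include the case $U^0=\QQ(1)$. For $n\ge1$, forgetting
$y_n$ gives a central extension
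\begin{equation}\label{eq-central}
0\to\QQ(n)\to U^n\to U^{n-1}\to1,
\end{equation}
which has a section as a map of schemes. We abbreviate $U=U^4$.

\segment{fphi}{The map $F\phi$}
For a $\QQ$-algebra $R$, let $H^1(G,U^n)(R)$ be the set of isomorphism classes of
$G_R$-equivariant right $U^n_R$-torsors. Equivalently, it is the set of classes
of algebraic cocycles $G_R\to U^n_R$.

Now let $R$ be a $\Qp$-algebra and $P\in H^1(G,U)(R)$. The filtered $\phi$
realization \cite{CU} of $P$ has a unique point $\gamma^H$ in Hodge filtration
$F^0$, and a unique point $\gamma^\phi$ fixed by Frobenius \cite[\S1]{Kim2}. The
element $F\phi(P)\in U(R)$ is defined by
\[
\gamma^\phi=\gamma^H\cdot F\phi(P).
\]
Base change in $R$ preserves both distinguished points, so it commutes with
$F\phi$. Pushout along a $G$-equivariant endomorphism $\theta$ of $U_R$ also
preserves them, so
\begin{equation}\label{eq-natural}
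F\phi(\theta_*P)=\theta\big(F\phi(P)\big).
\end{equation}

Let $I\subset\Qp[x,y_1,\dots,y_4]$ be the ideal of polynomials which vanish at
$F\phi(P)$ for all $R$ and all $P$. The subscheme $Z\subset U_\Qp$ that it defines
is the scheme-theoretic image of $F\phi$. The ideal in Theorem \ref{main} is
generated by the functions $f\circ\alpha$ with $f\in I$.

\segment{alpha}{The maps $\kappa$ and $\alpha$}
For $z\in X(S)$, the motivic torsor of paths from the base point to $z$ \cite{DG}
gives a class $\kappa(z)\in H^1(G,U)(\QQ)$. Its filtered $\phi$ realization is the
de Rham path torsor with its crystalline Frobenius \cite{Ols}, and the Frobenius
invariant path is computed by Coleman integration \cite{Bes,Fur2}. This gives the
commutativity of Kim's square:
\begin{equation}\label{eq-alpha}
F\phi(\kappa(z))=\alpha(z):=\big(\log z;\ \Li_1(z),\dots,\Li_4(z)\big),
\end{equation}
where $\Li_1(z)=-\log(1-z)$. See \cite[\S1.3]{CDC} for a summary.

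\section{Dimension and symmetry}

\segment{versal}{Proposition}
\emph{The scheme $Z$ is integral, of dimension at most $3$.}

\begin{proof}
Call a class $c\in H^1(G,U^n)(A)$ \emph{versal} if every class over every
$\QQ$-algebra $R$ is the image of $c$ under some homomorphism $A\to R$. We
construct, by induction on $n\le4$, a versal class over a polynomial ring.

The cochain complex of $\QQ(n)$ over $R$ is obtained from the one over $\QQ$ by
tensoring with $R$. Its cohomology is therefore $H^i(G,\QQ(n))\otimes R$. In
particular, by \eqref{eq-ext}, $U^0$ has a versal class in one variable.

Suppose that $c$ is versal for $U^{n-1}$ over $A$. We use the exact sequence of
the central extension \eqref{eq-central}; the proofs in \cite[I.5.7]{Ser} apply to
algebraic cochains because the extension has a section. Since $H^2$ vanishes, $c$
lifts to a class $\tilde c\in H^1(G,U^n)(A)$. Any class for $U^n$ over $R$ has the
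same image in $H^1(G,U^{n-1})(R)$ as some specialization of $\tilde c$, so it
differs from that specialization by an element of $H^1(G,\QQ(n))\otimes R$. For
$n=2,4$ this group is zero, and $\tilde c$ is versal. For $n=1,3$ it is generated
by one rational class $e$, and $(ue)\cdot\tilde c$ is versal over $A[u]$.

Thus $U$ has a versal class $c$ over $\QQ[u_1,u_2,u_3]$. It follows that $I$ is
the kernel of
\[
\Qp[x,y_1,\dots,y_4]\to\Qp[u_1,u_2,u_3],\qquad f\mapsto f(F\phi(c)).
\]
So $I$ is prime, and the quotient by $I$ has transcendence degree at most $3$.
\end{proof}

\noindent
Since $\QQ^3$ is Zariski dense in $\Aff^3_\Qp$, the proof also shows that $I$ is
unchanged if we test only against classes defined over $\QQ$, or only against
classes defined over $\Qp$.

\segment{theta}{Lemma}
\emph{Let $r,s,t$ be elements of a $\QQ$-algebra $R$. Then}
\[
\theta_{r,s,t}:\quad x\mapsto tx,\qquad
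y_n\mapsto t^{n-1}\Big(s\,y_n+r\,\frac{x^n}{n!}\Big)
\]
\emph{is a $G$-equivariant endomorphism of $U_R$.}

\begin{proof}
The formulas are homogeneous when $x$ has degree $1$ and $y_n$ has degree $n$,
which gives equivariance. Put $v(x)=(x^n/n!)_{1\le n\le4}$ and
$D=\operatorname{diag}(1,t,t^2,t^3)$. Our map is $(x;y)\mapsto(x;\,sy+rv(x))$
followed by $(x;y)\mapsto(tx;\,Dy)$. The first is a homomorphism because
$v(x+x')=v(x)+e^{xN}v(x')$, by the binomial theorem. The second is a homomorphism
because $DN=tND$.
\end{proof}

\segment{coords}{}
For $n=2,3,4$, we replace the coordinate $y_n$ by
\[
w_n=y_n-\frac{x^{n-1}y_1}{n!}.
\]
The parameter $r$ cancels from $w_n\circ\theta_{r,s,t}$, and we find
\begin{equation}\label{eq-action}
\theta_{r,s,t}(x,\,y_1,\,w_2,\,w_3,\,w_4)
=(tx,\ \ sy_1+rx,\ \ st\,w_2,\ \ st^2w_3,\ \ st^3w_4).
\end{equation}
The corresponding Coleman functions are
\[
W_n(z):=w_n(\alpha(z))=\Li_n(z)+\frac1{n!}(\log z)^{n-1}\log(1-z).
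\]

\section{The orbit of the point $1/2$}

\segment{orbit}{}
Put $\ell=\log2$. This is nonzero, since $2$ is a $p$-adic unit and not a root of
unity. Put
\[
a=\frac78\,\zeta(3),\qquad b=W_4(1/2)=\Li_4(1/2)+\frac{\ell^4}{24}.
\]
Lemma \ref{values} below says that $W_2(1/2)=0$ and $W_3(1/2)=a$. So in the
coordinates of Segment \ref{coords} we have $\alpha(1/2)=(-\ell,\ell,0,a,b)$. By
\eqref{eq-natural}, \eqref{eq-alpha} and \eqref{eq-action}, the scheme $Z$
contains the point
\begin{equation}\label{eq-orbit}
F\phi\big((\theta_{r,s,t})_*\kappa(1/2)\big)
=\big(-t\ell,\ \ (s-r)\ell,\ \ 0,\ \ st^2a,\ \ st^3b\big)
\end{equation}
for all $r,s,t\in\Qp$.

\segment{proof}{Proof of Theorem \ref{main}}
By hypothesis $a\neq0$, and we have $b/(a\ell)=\frac87C$. So the points
\eqref{eq-orbit} lie on the closed subscheme $Y\subset U_\Qp$ defined by
\[
w_2=0,\qquad w_4+\frac87\,C\,x\,w_3=0.
\]
The coordinates $(x,y_1,w_3)$ identify $Y$ with $\Aff^3$. Every $\Qp$-point of
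$Y$ with $x\neq0$ has the form \eqref{eq-orbit}: solve for $t$, then for $s$, then
for $r$. These points are dense in $Y$, so $Y\subset Z$. By Proposition
\ref{versal}, $Z$ is integral of dimension at most $3$. Hence $Z=Y$, that is,
\[
I=\Big(w_2,\ \ w_4+\frac87\,C\,x\,w_3\Big).
\]
Pulling the two generators back along $\alpha$, we obtain $W_2=F_2$ and
$W_4+\frac87C(\log z)W_3=F_4$. \qed

\segment{degenerate}{}
It is conjectured that $\zeta(3)\ne0$ for every $p$, and this is known for
regular $p$ \cite[Example 2.19(b), Remark 2.20]{Fur1}. The following complement,
which is not needed for the theorem, covers any exceptions.

\subsection*{Proposition}
\emph{For every odd prime $p$, the points \eqref{eq-orbit} are dense in $Z$. In
particular, if $\zeta(3)=0$, then $I=(w_2,w_3)$ when $b\neq0$, and
$I=(w_2,w_3,w_4)$ when $b=0$.}

\begin{proof}
The class $(\theta_{r,s,t})_*\kappa(1/2)$ over $\QQ[r,s,t]$ is the pullback of the
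versal class $c$ of Segment \ref{versal} along a morphism
$\mu:\Aff^3_\QQ\to\Aff^3_\QQ$. Neither $c$ nor $\mu$ depends on $p$, and for each
$p$ the map \eqref{eq-orbit} is $F\phi(c)\circ\mu$. For a regular $p$ this map has
three-dimensional image, by Segment \ref{proof}. So $\mu$ is dominant, which
proves the first assertion for all $p$. The second follows by setting $a=0$ in
\eqref{eq-orbit}.
\end{proof}

\appendix

\section{The values at $1/2$}\label{app}

\segment{coleman}{}
We use the following standard facts \cite{Col,Bes,Fur1}, with the branch
$\log p=0$. The functions $\Li_n$ are Coleman functions on
$X(\mathbb{C}_p)$. They satisfy $d\Li_n=\Li_{n-1}\,d\log z$ for $n\ge2$, and they
equal $\sum_{k\ge1}z^k/k^n$ for $|z|<1$. Coleman functions are stable under sums,
products and rational substitutions. One whose differential vanishes is constant,
and one which vanishes on a disk is zero. Finally, for $n\ge2$, $\Li_n(z)$ tends
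to $\zeta(n)$ as $z\to1$ in $\Qp$ \cite[Theorem 2.13]{Fur1}.

Since $\log$ is bounded on $\QQ_p^\times$, it follows that for $n\ge2$ and
$z\in\Qp$, the function $W_n(z)$ tends to $0$ as $z\to0$, and to $\zeta(n)$ as
$z\to1$.

\segment{values}{Lemma}
\emph{For every odd prime $p$, we have $W_2(1/2)=0$ and
$W_3(1/2)=\frac78\zeta(3)$.}

\begin{proof}
The relation $\Li_n(z^2)=2^{n-1}(\Li_n(z)+\Li_n(-z))$ holds for the power series,
hence identically. Letting $z\to1$ and using $\log(-1)=0$, we get
\begin{equation}\label{eq-minus}
W_2(-1)=-\tfrac12\zeta(2),\qquad W_3(-1)=-\tfrac34\zeta(3).
\end{equation}
Write $L=\log z$ and $M=\log(1-z)$. Differentiating the definitions gives
\[
dW_2=\tfrac12(L\,dM-M\,dL),\qquad dW_3=W_2\,dL+\tfrac13L\,dW_2.
\]
The substitutions $z'=1-z$ and $z''=z/(z-1)$ send $(L,M)$ to $(M,L)$ and to
$(L-M,-M)$ respectively, so both change the sign of $dW_2$. Evaluating the
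constants of integration as $z\to0$, we find
\[
W_2(z)+W_2(z')=\zeta(2),\qquad W_2(z)+W_2(z'')=0.
\]
At $z=2$ these give $W_2(2)=0$ and $W_2(-1)=\zeta(2)$, so $\zeta(2)=0$ by
\eqref{eq-minus}. Thus $W_2(z')=W_2(z'')=-W_2(z)$, and in particular
$W_2(1/2)=0$.

The differential of $W_3(z)+W_3(z')+W_3(z'')$ is now
$W_2\,dK+\frac13K\,dW_2$, where
\[
K=\log z-\log z'-\log z''=0.
\]
So this sum is constant, and letting $z\to0$ shows that it equals $\zeta(3)$. At
$z=1/2$ we obtain $2W_3(1/2)+W_3(-1)=\zeta(3)$. By \eqref{eq-minus},
$W_3(1/2)=\frac78\zeta(3)$.
\end{proof}

\end{document}
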